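\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\title[Singularities of group compactifications]{Singularities of equivariant
compactifications of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reductive group, compactification, algebraic semigroup, local
cohomology, Cohen--Macaulay, Gorenstein, complete intersection, smoothness}
\subjclass{14L30, 14M05, 14M10, 20M32}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\bP}{\mathbf{P}}
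\newcommand{\bp}{\mathbf{p}}
\newcommand{\Mex}{M^{\mathrm{ex}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sym}{\mathrm{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ini}{in}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}

\begin{document}

\begin{abstract}
Let $X$ be the closure of a connected reductive complex group in the
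projectivized space of operators of a faithful projective representation.
Timashev found when $X$ is smooth along a closed orbit. For every orbit, and
with no normality assumption, we determine when $X$ is a local complete
intersection, is Gorenstein, is Cohen--Macaulay, or satisfies Serre's condition
$(S_2)$ along it. The criteria involve only the roots and the weights of the
representation. The main tool is a formula expressing the local cohomology of a
reductive algebraic semigroup through that of its semigroup of highest weights.
Unlike normality, the Cohen--Macaulay property does not pass from $X$ to the
closure of a maximal torus.

Bibliography: 23~items.
\end{abstract}

\maketitle

\section{Introduction}

A faithful projective representation $G:\PP(V)$ of a connected reductive complex
group gives rise to the $(G\times G)$-variety
$X=\overline{G}\subseteq\PP(\End V)$. This class of compactifications contains
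the wonderful completions of adjoint groups \cite{CP} and the projective toric
varieties defined by finite sets of lattice points. It was studied
systematically by Timashev \cite{Tim}. He showed that the orbits in $X$
correspond to certain faces of the weight polytope $\P$ of~$V$, and that a slice
to a closed orbit is an algebraic semigroup whose unit group is a Levi
subgroup~$L$. He expressed normality through tensor products of $L$-modules, and
gave a criterion of smoothness along a closed orbit in terms of roots and
weights \cite[Thm.~9]{Tim}. For semisimple $G$ and $X$ with a single closed
orbit, explicit conditions of normality and smoothness were then found by Bravi,
Gandini, Maffei and Ruzzi \cite{BGMR}, \cite{GR}.

Smoothness is the first term of the hierarchy
\[
\text{smooth}\Rightarrow\text{l.c.i.}\Rightarrow\text{Gorenstein}
\Rightarrow\text{Cohen--Macaulay}\Rightarrow(S_2),
\]
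where l.c.i.\ stands for ``local complete intersection''. The other terms are
understood when $G$ is a torus: see Goto--Watanabe \cite{GW}, Trung--Hoa
\cite{TH} and Ishida \cite{Ish} for the last three, and Nakajima \cite{Nak},
Fischer--Morris--Shapiro \cite{FMS} and Morales--Thoma \cite{MT} for complete
intersections. If $X$ is normal, then it is Cohen--Macaulay and its canonical
divisor is known, see \cite{Pop}, \cite{Rit}. But $X$ is often not normal, and
we know of no earlier criteria for these properties which cover non-normal $X$
with non-toric slices. The description of complete intersections seems to be new
for normal $X$ as well.

In this paper we extend Timashev's criterion to the whole hierarchy, for
arbitrary $G$ and $V$ and along every orbit. The answers are given in
Theorem~\ref{CM} (the condition $(S_2)$ and the Cohen--Macaulay property),
Theorem~\ref{Gor} (the Gorenstein property) and Theorem~\ref{lci} (complete
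intersections and smoothness). None of them requires decomposing a tensor
product. For example, the l.c.i.\ slices are exactly those obtained from an
l.c.i.\ toric variety by adjoining square matrices $x_k$ subject to equations
$\det x_k=\text{(a monomial)}$. We also find the depth of $X$ at every point
(Theorem~\ref{depth}).

If $X$ is normal, then so is the closure $\overline{T}\subseteq X$ of a maximal
torus \cite[Prop.~10]{Tim}, and one might expect the same of the Cohen--Macaulay
property. This is false (\S\ref{examples}). It is the opposite implication that
holds, provided that $X$ satisfies $(S_2)$ (Proposition~\ref{torus}).

The paper is arranged as follows. After fixing notation in \S\ref{not}, we study
in \S\ref{cells} modules of functions on big cells, filtered as in Popov's
horospherical contraction \cite{Pop}. In \S\ref{cocycles} we use Kostant's
theorem \cite{Kos} to construct one family of cocycles which computes the
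relative Lie algebra cohomology of all these modules. This leads in
\S\ref{loc.coh} to a formula for the local cohomology of a reductive algebraic
semigroup (Theorem~\ref{main}). The shifted action of the Weyl group and the
shift of degrees by $2\ell(w)$ in this formula appeared earlier in the work of
Kato \cite{Kato} and Tchoudjem \cite{Tch} on line bundles over regular
compactifications. Their results pass to normal compactifications by rationality
of singularities, an argument which is not available here.

Slices to arbitrary orbits are described in \S\ref{slices}, by adapting
\cite{BLV} and \cite{Tim}. The criteria are proved in
\S\S\ref{sec.CM}--\ref{sec.lci}. For $(S_2)$ we produce highest weights by the
PRV theorem, an idea used for normality questions in \cite{Kan} and \cite{GR}.
Examples are collected in \S\ref{examples}.

\begin{Remark}
Characteristic zero is essential: the description of complete intersections
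fails in every positive characteristic, see \S\ref{examples}.
\end{Remark}

\section{Notation}
\label{not}

\noindent
$G\supseteq B\supseteq T$ are a connected reductive group over $\CC$, a Borel
subgroup and a maximal torus; $B^-$ is the opposite Borel subgroup.\\
$H=G\times G$ acts on $G$ by $(g,h)x=gxh^{-1}$; its Lie algebra is $\h$.\\
$\Delta\supseteq\Delta^+\supseteq\Pi$ are the roots, positive roots and simple
roots.\\
$\X$ is the character lattice of $T$, $C\subseteq\X\otimes\QQ$ is the dominant
chamber, and $\X^+=\X\cap C$.\\
$W$ is the Weyl group, $\ell$ its length function, $\rho$ the half-sum of
$\Delta^+$, and $w\cdot\lambda=w(\lambda+\rho)-\rho$.\\
$V(\lambda)$ is the simple module with highest weight vector $v_\lambda$.\\
$\CC[G]_{(\lambda)}\cong V(\lambda)^*\otimes V(\lambda)$ is the space of its
matrix elements.\\
$P_I=U_IL_I$ and $P_I^-=U_I^-L_I$ are the standard and the opposite parabolic
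subgroups attached to $I\subseteq\Pi$; $\uu_I,\uu_I^-$ are the Lie algebras of
$U_I,U_I^-$.\\
$\bP_I=P_I^-\times P_I\subseteq H$, with Lie algebra $\bp_I$.\\
$G_I=U_I^-L_IU_I\cong U_I^-\times L_I\times U_I$ is the big cell.\\
$f_\mu$ ($\mu\in\X$) is the function $u^-tu\mapsto\mu(t)$ on $G_\emptyset$.\\
$\intr$ denotes the relative interior of a cone or a polytope.

A subscript $L$ refers to a Levi subgroup, as in $\Pi_L$, $C_L$, $\rho_L$,
$V_L(\mu)$, and $L'$ is the commutator subgroup. Semigroups of weights
contain~$0$. We use freely that $\CC[G]=\bigoplus\CC[G]_{(\lambda)}$, and that
$\CC[G]_{(\lambda)}\cdot\CC[G]_{(\mu)}$ is the sum of the $\CC[G]_{(\nu)}$ with
$V(\nu)\subseteq V(\lambda)\otimes V(\mu)$.

\section{Functions on big cells}
\label{cells}

We regard all the algebras $\CC[G_I]$ as subalgebras of $\CC[G_\emptyset]$. Put
\[
\Oo_I=\CC[U_I^-]\otimes\CC[U_I],\qquad N_I(\mu)=\Oo_I\otimes\CC[L_I]_{(\mu)}.
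\]
Then $\CC[G_I]$ is the direct sum of the $\bP_I$-modules $N_I(\mu)$ over the
$L_I$-dominant weights~$\mu$, and $f_\mu\in N_I(\mu)$. The algebra $\CC[U_I]$
consists of the left $P_I^-$-invariant functions on $G_I$, and $\CC[U_I^-]$ of
the right $P_I$-invariant ones. Hence $\Oo_J\subseteq\Oo_I$ for $I\subseteq J$.

Let $\nu$ be a dominant weight of $G$, or of a finite cover of $G$, with
$\Pi\cap\nu^\perp=I$. Then $G_I=\{f_\nu\ne0\}$. The map $u\mapsto uv_\nu$ is a
closed embedding of $U_I^-$ in $V(\nu)$, and $U_I$ embeds in $V(\nu)^*$ in the
same way. Therefore
\begin{equation}\label{OI}
\Oo_I\subseteq\CC[\,\phi/f_\nu\mid\phi\text{ is a matrix element of }V(\nu)\,].
\end{equation}

\begin{Definition}
A subspace $N\subseteq\CC[G_I]$ is \emph{$I$-admissible} if it is stable under
$\h$ and under multiplication by~$\Oo_I$.
\end{Definition}

\begin{lemma}\label{adm}
An $I$-admissible subspace $N$ is the sum of the $N_I(\mu)$ with $f_\mu\in N$.
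\end{lemma}
\begin{proof}
The functions in $\Oo_I$ and the vector fields from $\uu_I^-\oplus\uu_I$ generate
the algebra of differential operators on the affine space $U_I^-\times U_I$. Over
this algebra $\Oo_I$ is a simple module with only scalar endomorphisms. So
$N=\Oo_I\otimes N'$, where $N'=N\cap\CC[L_I]$. The space $N'$ is
$(L_I\times L_I)$-stable, hence is a sum of components $\CC[L_I]_{(\mu)}$.
\end{proof}

Fix a regular dominant 1-parameter subgroup $\xi$ of~$T$. We say that
$\phi\in\CC[G_\emptyset]$ has \emph{order} $\le d$ if the rational function
$\phi(x_1\xi(t)x_2)$ of $(x_1,x_2,t)\in G\times G\times\CC^\times$ has degree
$\le d$ in~$t$. In this case $\ini_d\phi\in\CC(G\times G)$ denotes the
coefficient of $t^d$ in its expansion at $t=\infty$. Let $H$ act on $G\times G$
by $(g,h)(x_1,x_2)=(gx_1,x_2h^{-1})$. Then the filtration by order is $\h$-stable
and the maps $\ini_d$ commute with~$\h$.

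For an $L_I$-dominant $\mu$, let $\nabla_I(\mu)$ be the $\h$-module of all
$\psi\in\CC[G_I\times G_I]$ such that
\[
\psi(x_1b,b^-x_2)=\mu(b)\mu(b^-)\psi(x_1,x_2),\qquad b\in B,\ b^-\in B^-.
\]

\begin{lemma}\label{gr}
The elements of $N_I(\mu)$ have order $\le d=\langle\xi,\mu\rangle$, and $\ini_d$
maps $N_I(\mu)$ bijectively onto $\nabla_I(\mu)$.
\end{lemma}
\begin{proof}
Let $\varrho$ be the representation of $L_I$ in $V_{L_I}(\mu)$ and $p$ the
$T$-equivariant projector onto its highest weight line. An element
$\phi\in N_I(\mu)$ is uniquely written as
$\phi(u^-lu)=\tr\bigl(\Psi(u^-,u)\varrho(l)\bigr)$ with a polynomial map
$\Psi:U_I^-\times U_I\to\End V_{L_I}(\mu)$.

Take $x_i=u_i^-l_iu_i\in G_I$ and let $t\to\infty$. As $\xi(t)^{-1}u_1\xi(t)\to1$,
we have $\xi(t)^{-1}u_1\xi(t)u_2^-=a^-(t)m(t)a(t)\in U_I^-L_IU_I$ for large $t$,
with $a^-(t)\to u_2^-$, $m(t)\to1$, $a(t)\to1$. Moreover
$\xi(t)a^-(t)\xi(t)^{-1}\to1$. Thus the $L_I$-component of $x_1\xi(t)x_2$ is
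$l_1\xi(t)m(t)l_2$, while its unipotent components tend to $u_1^-$ and $u_2$.
Hence
\[
t^{-d}\phi(x_1\xi(t)x_2)\to
\tr\bigl(\Psi(u_1^-,u_2)\varrho(l_1)\,p\,\varrho(l_2)\bigr).
\]
By the Borel--Weil theorem for $L_I$, the functions on the right are exactly the
elements of $\nabla_I(\mu)$, and they determine~$\Psi$.
\end{proof}

The spaces $\nabla_I(\mu)$ for distinct $\mu$ are linearly independent. So the
graded $\h$-module associated with an $I$-admissible $N$ is
$\bigoplus_{f_\mu\in N}\nabla_I(\mu)$, and the filtration of $N$ splits
$\bP_I$-equivariantly.

\section{A result on Lie algebra cohomology}
\label{cocycles}

Fix a simple $H$-module $E$. For a module $N$ with compatible actions of $\h$ and
$\bP_I$, consider the relative cochain complex
\[
K_I^E(N)=C^\bullet(\h,\bp_I;E^*\otimes N)
=\Hom_{\bP_I}\bigl({\textstyle\bigwedge^\bullet}(\h/\bp_I),E^*\otimes N\bigr).
\]
It is a subcomplex of the Chevalley--Eilenberg complex of $\h$. If
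$I\subseteq J$ and $N'\subseteq N$ is a submodule with a compatible action of
$\bP_J$, then $K^E_J(N')\subseteq K^E_I(N)$.

We recall Kostant's theorem \cite{Kos}. The $L_I$-module $H^k(\uu_I,V(\lambda))$
is the direct sum of the $V_{L_I}(w\cdot\lambda)$ over those $w\in W$ of length
$k$ for which $w\cdot\lambda$ is $L_I$-dominant. Moreover, each weight
$w\cdot\lambda$ has multiplicity one in the whole complex
$C^\bullet(\uu_\emptyset,V(\lambda))$. The Chevalley involution gives the
corresponding statements for $\uu_I^-$ and $V(\lambda)^*$.

\begin{proposition}\label{universal}
If $E$ is not of the form $\CC[G]_{(\lambda)}$, then $K^E_I(N)$ is acyclic for
all $I$ and all $I$-admissible~$N$. If $E=\CC[G]_{(\lambda)}$, then there are
cocycles $\zeta_w\in K^E_\emptyset(\CC[G_\emptyset])$ of degrees $2\ell(w)$,
$w\in W$, with the following property. For every $I$ and every $I$-admissible
$N$, the $\zeta_w$ with $f_{w\cdot\lambda}\in N$ lie in $K^E_I(N)$ and represent
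a basis of its cohomology.
\end{proposition}
\begin{proof}
Write $E=V(\lambda')^*\otimes V(\lambda)$ and $K_I=K_I^E$. Restriction of
functions to $L_I\times L_I$ maps $\nabla_I(\mu)$ onto
$V_{L_I}(\mu)^*\otimes V_{L_I}(\mu)$ and identifies $\nabla_I(\mu)$ with the
$\bP_I$-module induced from this $(L_I\times L_I)$-module. The subalgebra
$\uu_I\oplus\uu_I^-$ is complementary to $\bp_I$, and restriction is equivariant
for it if it acts trivially on the target. Restricting cochains to this
subalgebra, we get a morphism of complexes from $K_I(\nabla_I(\mu))$ to
\[
\bigl(C^\bullet(\uu_I,V(\lambda'))\otimes V_{L_I}(\mu)^*\bigr)^{L_I}\otimes
\bigl(C^\bullet(\uu_I^-,V(\lambda)^*)\otimes V_{L_I}(\mu)\bigr)^{L_I}.
\]
It is bijective by Frobenius reciprocity. By Kostant's theorem,
$K_I(\nabla_I(\mu))$ is acyclic unless $\lambda'=\lambda$ and
$\mu=w\cdot\lambda$ for some $w$. In the latter case it has one-dimensional
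cohomology, in degree $2\ell(w)$. Then it coincides with the complex
$K_\emptyset(\nabla_\emptyset(\mu))$, which contains it and is one-dimensional.
Let $\bar\zeta_w$ span this line.

Now let $N$ be $I$-admissible. The filtration by order induces a filtration of
$K_I(N)$ with associated graded complex
$\bigoplus_{f_\mu\in N}K_I(\nabla_I(\mu))$. This complex is finite-dimensional,
and its cohomology lies in even degrees. Hence the spectral sequence of the
filtration degenerates. This proves the first assertion. For $\lambda'=\lambda$
it shows that each $\bar\zeta_w$ with $f_{w\cdot\lambda}\in N$ is the leading
term of a cocycle in $K_I(N)$, and that \emph{any} such cocycles represent a
basis of the cohomology.

It remains to choose them independently of $I$ and $N$. Let $\mu=w\cdot\lambda$
and $J=\{\alpha\in\Pi\mid\langle\mu,\alpha^\vee\rangle\ge0\}$. Let $N^\mu$ be the
smallest $J$-admissible subspace containing $f_\mu$, and take a cocycle
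$\zeta_w\in K_J(N^\mu)$ with leading term $\bar\zeta_w$. If $N$ is $I$-admissible
and $f_\mu\in N$, then $\mu$ is $L_I$-dominant, so $I\subseteq J$. Since
$\Oo_J\subseteq\Oo_I$, the space $N\cap\CC[G_J]$ is $J$-admissible. Therefore
$N^\mu\subseteq N$ and $\zeta_w\in K_I(N)$.
\end{proof}

\section{Local cohomology of a reductive semigroup}
\label{loc.coh}

Let $R=\bigoplus_{\lambda\in S}\CC[G]_{(\lambda)}$ be a finitely generated
$H$-stable subalgebra of $\CC[G]$. The semigroup $S$ is finitely generated, since
$\CC[S]$ is the algebra of invariants of a maximal unipotent subgroup of $H$
in~$R$. Suppose that a central 1-parameter subgroup $\gamma$ of $G$ is
non-negative on $S$ and that $\Lambda=S\cap\gamma^\perp$ is a group. Then
$\gamma$ defines non-negative gradings of $R$ and $\CC[S]$. Let $\m\subset R$ and
$\m_S\subset\CC[S]$ be the ideals spanned by the elements of positive degree.

The smallest face of the cone $\Sigma=\QQ_+S$ is $\Phi_0=\QQ\Lambda$. For a face
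$\Phi$, choose $\nu\in S\cap\intr\Phi$ and put
\[
S_\Phi=S+\ZZ\nu=S+\ZZ(S\cap\Phi),\qquad R_\Phi=R[f_\nu^{-1}],\qquad
I(\Phi)=\Pi\cap\Phi^\perp .
\]
These do not depend on $\nu$. By \eqref{OI}, $R_\Phi$ is $I(\Phi)$-admissible.
Clearly $f_\mu\in R_\Phi$ iff $\mu\in S_\Phi$.

Consider the complex of vector spaces having the faces $\Phi$ as a basis, with
$\Phi$ in degree $\dim\Phi/\Phi_0$, and with the differential given by incidence
signs. Up to a shift by one, it is the augmented cochain complex of a
cross-section of $\Sigma/\Phi_0$. For $\mu\in\X$, the faces with $\mu\in S_\Phi$
span a subcomplex $\I_\mu$. We put
\[
h^j_\mu=H^j(\I_\mu).
\]

We shall twice use the following observation. Let $\mathfrak a$ be an ideal of a
Noetherian ring $A$, and let a bounded complex $\D$ of $A$-modules map onto $A$,
placed in degree~$0$. Assume that
\begin{enumerate}
\item[(a)] the terms of the kernel of $\D\to A$ have zero local cohomology with
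respect to $\mathfrak a$;
\item[(b)] each element of $H^\bullet(\D)$ is killed by a power of $\mathfrak a$.
\end{enumerate}
Then both maps
$\D\leftarrow\mathrm{R}\Gamma_{\mathfrak a}\D\to\mathrm{R}\Gamma_{\mathfrak a}A$
are quasi-isomorphisms, so that $H^i(\D)\cong H^i_{\mathfrak a}(A)$ canonically.

The next lemma is due to Ishida \cite{Ish}, see also \cite[6.2.5]{BH}. We include
a proof because $S$ may have invertible elements.

\begin{lemma}\label{Ishida}
The space $h^j_\mu$ is the component of weight $\mu$ in $H^j_{\m_S}(\CC[S])$. In
particular, $\langle\gamma,\mu\rangle$ is bounded above on the set of $\mu$ with
$h^\bullet_\mu\ne0$.
\end{lemma}
\begin{proof}
The complex $\bigoplus_\mu\I_\mu=\bigoplus_\Phi\CC[S_\Phi]$ maps onto
$\CC[S_{\Phi_0}]=\CC[S]$, and (a) is clear. To check (b), invert a monomial
$\nu\in S\cap\intr\Psi$, where $\Psi\ne\Phi_0$ is a face. This replaces $S_\Phi$
by $S_{\Phi\vee\Psi}$, where $\Phi\vee\Psi$ is the smallest face containing
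$\Phi$ and $\Psi$. Each weight component of the localized complex is thus
filtered by some of the complexes $\mathcal{J}_\Theta$, $\Theta\supseteq\Psi$,
spanned by the $\Phi$ with $\Phi\vee\Psi=\Theta$. The complex of all faces of
$\Theta$ is acyclic, and it is filtered by the $\mathcal{J}_{\Theta'}$ with
$\Psi\subseteq\Theta'\subseteq\Theta$. By induction on $\Theta$, all the
$\mathcal{J}_\Theta$ are acyclic, which gives (b). Finally, the local cohomology
of a non-negatively graded Noetherian ring with respect to its irrelevant ideal
vanishes in large degrees.
\end{proof}

\begin{theorem}\label{main}
For every $i$ there is an isomorphism of $H$-modules
\[
H^i_\m(R)\cong\bigoplus_{\lambda\in\X^+}\ \bigoplus_{w\in W}
\CC[G]_{(\lambda)}\otimes h^{\,i-2\ell(w)}_{w\cdot\lambda}.
\]
\end{theorem}
\begin{proof}
Let $\h$ act on $\CC[H]$ by right translations, and put
\[
\D_\Phi=C^\bullet(\h,\bp_{I(\Phi)};\CC[H]\otimes R_\Phi)
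=\bigoplus_EE\otimes K^E_{I(\Phi)}(R_\Phi).
\]
The group $H$ acts on $\D_\Phi$ by left translations in $\CC[H]$, and the sum
above, over the simple $H$-modules, is the isotypic decomposition. For
$\Phi\subseteq\Phi'$ we have $\D_\Phi\subseteq\D_{\Phi'}$. These inclusions, taken
with incidence signs, make $\bigoplus_\Phi\D_\Phi$ a double complex. Let $\D$ be
its total complex.

We compute $H^\bullet(\D)$ by Proposition~\ref{universal}. Only the modules
$E=\CC[G]_{(\lambda)}$ contribute. For such $E$, send the basis vector $\Phi$ of
$\I_{w\cdot\lambda}$ to $\zeta_w\in K^E_{I(\Phi)}(R_\Phi)$. Since $\zeta_w$ is a
cocycle and does not depend on $\Phi$, this is a morphism of complexes
\[
\bigoplus_{w\in W}\I_{w\cdot\lambda}[-2\ell(w)]\longrightarrow\Hom_H(E,\D).
\]
It is a quasi-isomorphism for each fixed $\Phi$, hence a quasi-isomorphism. Thus
$H^i(\D)$ is the right-hand side of the formula.

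It remains to identify $H^i(\D)$ with $H^i_\m(R)$. For $\phi\in R$, the function
$\tilde\phi(h,z)=\phi(hz)$ on $H\times\Spec R$ is an $\h$-invariant of
$\CC[H]\otimes R$. Multiplication by these functions makes $\D$ a complex of
$H$-equivariant $R$-modules. As $\Lambda$ is a group of dominant weights,
$I(\Phi_0)=\Pi$. So $\D$ maps onto
$\D_{\Phi_0}=(\CC[H]\otimes R)^{\h}=R$.

Let $\Phi\ne\Phi_0$ and $\nu\in S\cap\intr\Phi$. Choose a basis $\phi_k$ of
$\CC[G]_{(\nu)}\subseteq\m$ and write $hf_\nu=\sum a_k(h)\phi_k$. Evaluating at
$hz$, we get
\[
1=\sum_k\frac{a_k(h)}{f_\nu(z)}\,\tilde\phi_k(h,z).
\]
The fractions are $\bP_{I(\Phi)}$-invariant, because $f_\nu$ is an eigenvector of
this group. So $\m$ generates the unit ideal in the algebra
$(\CC[H]\otimes R_\Phi)^{\bP_{I(\Phi)}}$. All terms of $\D_\Phi$ are modules over
this algebra, and (a) follows.

The action of $\gamma$ through the second factor of $H$ makes $H^\bullet(\D)$ a
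graded $R$-module. Its component of type $\CC[G]_{(\lambda)}$ has degree
$\langle\gamma,\lambda\rangle=\langle\gamma,w\cdot\lambda\rangle$. By the first
part of the proof and Lemma~\ref{Ishida}, the degrees which occur are bounded
above. This gives~(b).
\end{proof}

\section{Transversal slices}
\label{slices}

Let $V=\bigoplus_{i=0}^mV(\lambda_i)$ be a module over a finite cover of $G$ which
defines a faithful action $G:\PP(V)$. Let $\P$ be its weight polytope and
$X=\overline{G}\subseteq\PP(\End V)$. Call a face $\Gamma\subseteq\P$
\emph{dominant} if $\intr\Gamma$ meets~$C$. We need the following results of
Timashev \cite[Lemma~1, Prop.~8 and its proof, Thm.~8]{Tim}.
\begin{enumerate}
\item For any module $V$ over a connected reductive group and any rational point
$\mu$ of $C\cap\P$, there is $n>0$ with $V(n\mu)\subseteq V^{\otimes n}$.
\item A dominant face $\Gamma$ satisfies $\dim(C\cap\Gamma)=\dim\Gamma$, and it is
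the set where some antidominant 1-parameter subgroup $\gamma$ attains its minimum
on~$\P$.
\item The $H$-orbits $Y\subseteq X$ correspond bijectively to the dominant
faces~$\Gamma$. The orbit $Y$ contains $y=\lim_{t\to0}\gamma(t)$, the class of the
projector onto the sum $V_\Gamma$ of the weight spaces with weights in~$\Gamma$.
One has $\codim Y=\dim L-\dim\Gamma$, where $L=L_I$ and $I=\Pi_L$ is the set of
simple roots orthogonal to all points of~$\Gamma$.
\end{enumerate}

From now on we fix a dominant face $\Gamma\ne\P$, with direction space $|\Gamma|$,
and put $c=\rk G-\dim\Gamma$. Averaging $\gamma$ over $W_L$, which keeps it
antidominant, we make it central in~$L$. The space $V_\Gamma$ is stable under $B$
and $L$, and $L'$ acts on it trivially. So $\Gamma$ contains a highest weight of
$V$, say~$\lambda_0$. All our criteria are stated in terms of the following data.

\smallskip\noindent
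$\Lambda$ is the group generated by the differences of weights of $V_\Gamma$.\\
$\Omega=\{\lambda_1-\lambda_0,\dots,\lambda_m-\lambda_0\}\cup
\{-\alpha\mid\alpha\in\Pi\setminus\Pi_L\}$.\\
$\Mex$ is the semigroup generated by $\Lambda$ and $W_L\Omega$.\\
$M_F$, for a face $F\subseteq\P$, is the semigroup generated by all $\mu-\mu'$,
where $\mu,\mu'$ are weights of $V$ and $\mu'\in F$. We put $M=M_\Gamma$.\\
$\F$ is the set of dominant facets of $\P$ containing $\Gamma$.\\
$\Sigma=C_L\cap\QQ_+M$ is the cone of $C\cap\P$ at its face $C\cap\Gamma$.
\smallskip

The next proposition extends \cite[Props.~6, 7, Lemma~3]{Tim} to orbits which need
not be closed. Let $V'$ be the $L$-module $V$ twisted by the character
$-\lambda_0$.

\begin{proposition}\label{slice}
The point $y$ has an open neighbourhood $U_I^-\times Z\times U_I$ in~$X$, where
$Z\ni y$ is an affine $(L\times L)$-equivariant embedding of~$L$. The algebra
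$R=\CC[Z]=\bigoplus_{\mu\in S}\CC[L]_{(\mu)}$ is non-negatively graded by
$\gamma$, with $R_0=\CC[\Lambda]$. It is generated over $R_0$ by the matrix
elements of $V'$, and also by the $\CC[L]_{(\mu)}$, $\mu\in\Omega$. One has
$R|_T=\CC[M]$ and $\QQ_+S=\Sigma$.
\end{proposition}
\begin{proof}
Choose $V(\nu)\subseteq V^{\otimes n}$ with $\nu/n\in\intr(C\cap\Gamma)$. The
forms of degree $k$ on $X$ are the matrix elements of $V^{\otimes k}$, so $f_\nu$
is a form of degree~$n$. It does not vanish at $y$, because
$v_\nu\in V_\Gamma^{\otimes n}$. By \eqref{OI}, the coordinate algebra of the chart
$\{f_\nu\ne0\}$ is $I$-admissible. Lemma~\ref{adm} gives the product
decomposition, with $Z$ the closure of $L$ in the chart. In particular $y\in Z$,
and $R$ is spanned by the matrix elements of the $L$-modules $V^{\otimes kn}$
twisted by $-k\nu$, $k\ge0$.

Hence the grading is non-negative, and $R_0$ is spanned by the characters
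$\mu_1+\dots+\mu_{kn}-k\nu$, where the $\mu_i$ are weights of~$V_\Gamma$. They form
a semigroup which spans $|\Gamma|$ as a cone, since $\nu/n\in\intr\Gamma$. Such a
semigroup is a group, and this group is~$\Lambda$. Now $n\lambda_0-\nu\in\Lambda$,
and $V'$ contains a trivial submodule. So the matrix elements of $V'$ generate $R$
over $R_0$. This implies $R|_T=\CC[M]$ and, by (1) applied to $V'$, that
$\QQ_+S=\Sigma$.

For $\alpha\in\Pi\setminus I$, a root vector of weight $-\alpha$ takes $v_\nu$ to a
nonzero $L$-highest vector. Hence $-\alpha\in S$, and $\Omega\subseteq S$. The
$L$-submodules $V_L(\lambda_i)$ generate $V$ over $\uu_I^-$, and the Lie algebra
$\uu_I^-$ is generated by its submodules $V_L(-\alpha)$, $\alpha\in\Pi\setminus I$.
Therefore each simple summand of $V'$ occurs in a tensor product of modules
$V_L(\mu)$, $\mu\in\Omega$.
\end{proof}

Thus \S\ref{loc.coh} applies to $R$, with $L$ in place of $G$, and we keep its
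notation. Let $Z_1$ be the scheme-theoretic fibre of $Z\to\Spec\CC[\Lambda]$ over
the unit. Some central torus $T_1\subseteq L$ maps isogenously onto
$\Spec\CC[\Lambda]$. By base change, the action map
\begin{equation}\label{etale}
T_1\times Z_1\longrightarrow Z
\end{equation}
is a finite \'etale cover. The only zero of $\m$ on $Z_1$ is $y$, and $\gamma$
contracts $Z_1$ to it. So near $y$ the variety $X$ is \'etale locally the product
of $Z_1$ and a smooth variety of dimension $\dim Y$, and
\[
\dim Z_1=c+2|\Delta_L^+|.
\]
We say that $X$ has one of our five properties \emph{along} $Y$ if a neighbourhood
of $Y$ has it. This is equivalent to the same property of $Z_1$ near $y$. It is
also equivalent to that of the whole $Z$, since every nonempty closed
$(L\times L)$-stable subset of $Z$ contains~$y$.

The semigroup $S$ depends on decompositions of tensor products. Its localizations
at facets do not.

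\begin{lemma}\label{facets}
We have $\ZZ S=\X$. The facets $\Phi$ of $\Sigma$ are of two kinds:
\begin{enumerate}
\item the walls $\Phi=\Sigma\cap\alpha^\perp$, $\alpha\in\Pi_L$, for which
$S_\Phi=\{\mu\in\X\mid\langle\mu,\alpha^\vee\rangle\ge0\}$;
\item the facets $\Phi$ corresponding to $C\cap F$, $F\in\F$, for which
$I(\Phi)=\emptyset$ and $S_\Phi=M_F$.
\end{enumerate}
The group $L$ and the charts $Z_F=\Spec R_\Phi$ of the facets of the second kind
cover $Z$ up to a subset of codimension $\ge2$.
\end{lemma}
\begin{proof}
The character $\chi_0=\det V'$ lies in $S$, in all the hyperplanes
$\alpha^\perp$, $\alpha\in\Pi_L$, and in the interior of $\QQ_+M$. So each wall is
a facet of $\Sigma$, and is not contained in a facet of $\QQ_+M$. The other facets
come from the $F\in\F$, and have $I(\Phi)=\emptyset$.

The variety $Z$ is the closure of $L$ in $\Spec\CC[\Lambda]\times\End V'$, and $L$
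is a closed subgroup of $\Spec\CC[\Lambda]\times\GL(V')$. Hence
$R[\chi_0^{-1}]=\CC[L]$, that is, $S+\ZZ\chi_0=\X_L^+$. Thus $\ZZ S=\X$. If $\Phi$
is the wall of $\alpha$ and $\nu\in S\cap\intr\Phi$, then $S_\Phi=\X_L^++\ZZ\nu$.
This gives (1), as $\nu$ is positive on the other simple coroots of~$L$.

In case (2), $R_\Phi|_T=\CC[S_\Phi]$ by Lemma~\ref{adm}. Therefore
$S\subseteq M\subseteq S_\Phi$, and $S_\Phi=M+\ZZ\nu$ for $\nu\in S\cap\intr\Phi$.
This is the localization of $M$ at its facet parallel to $F$, namely~$M_F$.

Let $\mathfrak{q}$ be the prime ideal of a component of $Z\setminus L$. The
$\mu\in S$ with $f_\mu\notin\mathfrak{q}$ are those lying in a certain face $\Phi$.
Put $J=I(\Phi)$. The ideal $\mathfrak{q}R_\Phi$ is $J$-admissible, so by
Lemma~\ref{adm} for $L$ we have
$R_\Phi/\mathfrak{q}R_\Phi=\Oo_J\otimes\CC[\ZZ(S\cap\Phi)]$. Hence the component
has codimension $\dim L_J-\dim\Phi=|\Delta_{L_J}|+\codim\Phi$. If this number is
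$1$, then $\Phi$ is a facet of the second kind, and the component meets its chart.
\end{proof}

By Lemma~\ref{adm}, $Z_F$ is the product of an affine space and $\Spec\CC[M_F]$.
Let $\Lambda_F$ be the group of invertible elements of $M_F$. As in \eqref{etale},
$\Spec\CC[M_F]$ has an \'etale cover by the product of a torus and the reduced
curve $\Spec\CC[M_F/\Lambda_F]$. In particular, $Z_F$ is Cohen--Macaulay.

\section{The Cohen--Macaulay property}
\label{sec.CM}

Call $\mu\in\X$ \emph{nonsingular} if $\langle\mu+\rho_L,\beta^\vee\rangle\ne0$ for
all $\beta\in\Delta_L^+$, and let $\ell(\mu)$ be the number of $\beta$ for which
this value is negative. The nonsingular weights are exactly the $w\cdot\lambda$
with $w\in W_L$ and $\lambda\in\X_L^+$, and $\ell(w\cdot\lambda)=\ell(w)$.

We say that $\mu$ \emph{violates} a facet $\Phi$ of $\Sigma$ if $\mu\notin S_\Phi$.
By Lemma~\ref{facets}, this means $\langle\mu,\alpha^\vee\rangle<0$ for a wall, and
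$\mu\notin M_F$ for a facet of the second kind.

\begin{theorem}\label{depth}
The depth of $X$ at the closed points of $Y$ equals
\[
\dim Y+\min\{\,j+2\ell(\mu)\mid\mu\text{ is nonsingular},\ h^j_\mu\ne0\,\}.
\]
The variety $X$ is Cohen--Macaulay along $Y$ iff $h^j_\mu=0$ for all $j<c$ and all
nonsingular~$\mu$.
\end{theorem}
\begin{proof}
By \eqref{etale}, the depth of $Z_1$ at $y$ is the least $i$ with $H^i_\m(R)\ne0$.
So the formula follows from Theorem~\ref{main}. We always have $j\le c$ and
$\ell(\mu)\le|\Delta_L^+|$, and $Z_1$ is Cohen--Macaulay iff both are equalities
whenever $\mu$ is nonsingular and $h^j_\mu\ne0$. But the first equality implies the
second. Indeed, if $h^c_\mu\ne0$, then $\mu$ violates all facets, and in particular
all walls. Thus $\mu+\rho_L\in-C_L$.
\end{proof}

Let the polytope $\Q$ be a cross-section of the pointed cone $\Sigma/|\Gamma|$. For
$\mu\in\X$, let $\Q_\mu\subseteq\partial\Q$ be the union of the facets violated
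by~$\mu$.

\begin{theorem}\label{CM}
\leavevmode
\begin{enumerate}
\item $X$ satisfies $(S_2)$ along $Y$ iff
\begin{equation}\label{S2}
C_L\cap\bigcap_{F\in\F}M_F\subseteq\Mex.
\end{equation}
In this case $h^\bullet_\mu=0$ if $\mu$ violates no facet, and
$h^j_\mu\cong\widetilde{H}^{j-2}(\Q_\mu,\CC)$ otherwise.
\item $X$ is Cohen--Macaulay along $Y$ iff \eqref{S2} holds and, for every
nonsingular $\mu\in\X$, the set $\Q_\mu$ is empty, or is all of $\partial\Q$, or has
zero reduced rational cohomology.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $S'$ be the left-hand side of \eqref{S2}, i.e., the set of weights
violating no facet. The open set $L\cup\bigcup Z_F$ is Cohen--Macaulay, and its
complement in $Z$ has codimension $\ge2$. So $Z$ satisfies $(S_2)$ iff $R$ is the
whole algebra of regular functions on this set. The latter algebra is a subspace of
$\CC[L]$ stable under the Lie algebra of $L\times L$, and its set of highest weights
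is~$S'$. Thus $(S_2)$ means $S=S'$.

The PRV theorem of Kumar and Mathieu \cite{Kum}, \cite{Mat} states that, for
$\mu',\mu''\in\X_L^+$ and $w',w''\in W_L$, the dominant conjugate of
$w'\mu'+w''\mu''$ is a highest weight of $V_L(\mu')\otimes V_L(\mu'')$. Hence $W_LS$
is a semigroup, and so it contains $\Mex$. We obtain
\begin{equation}\label{chain}
C_L\cap\Mex\subseteq S\subseteq C_L\cap M\subseteq S'.
\end{equation}
Therefore \eqref{S2} implies $S=S'$.

Conversely, let $S=S'$, so that $S=C_L\cap M$. We show that every $\mu\in M$ lies in
$\Mex$, by induction on $\langle\gamma,\mu\rangle$. Both semigroups are $W_L$-stable
and contain $\Lambda$, so we may assume $\mu\in S\setminus\Lambda$. If
$\CC[L]_{(\mu)}\not\subseteq\m^2$, then $\mu\in\Omega+\Lambda$ by
Proposition~\ref{slice}. Otherwise $V_L(\mu)\subseteq V_L(\mu')\otimes V_L(\mu'')$
with $\mu',\mu''\in S\setminus\Lambda$. Then $\mu$ is the sum of a weight of
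$V_L(\mu')$ and a weight of $V_L(\mu'')$. These lie in $M$ and have smaller degree.
Thus $M=\Mex$, and \eqref{S2} holds.

Still assuming $S=S'$, we claim that each $S_\Phi$ is the intersection of the
$S_\Psi$ over the facets $\Psi\supseteq\Phi$. Let $\mu$ lie in this intersection, and
let $\nu\in S\cap\intr\Phi$. For a facet $\Psi\not\supseteq\Phi$ we have
$S_\Psi+\ZZ\nu=S_\Sigma=\X$. So for large $k$ the weight $\mu+k\nu$ violates no facet
and lies in $S$. This proves the claim.

The full complex of faces of $\Sigma$ is acyclic. It coincides with $\I_\mu$ if
$\mu\in S$. Otherwise, by the claim, its quotient by $\I_\mu$ is the augmented
cochain complex of $\Q_\mu$ shifted by one. This gives the formula for~$h^j_\mu$.

(2) We may assume \eqref{S2}. If $\mu$ violates no facet or all facets, then
$h^j_\mu=0$ for $j<c$. In the remaining case $\emptyset\ne\Q_\mu\ne\partial\Q$ and
$h^c_\mu=0$. Then the condition of Theorem~\ref{depth} says that $\Q_\mu$ is acyclic.
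\end{proof}

\begin{Corollary}
If $C\cap\P$ is a simple polytope, for instance if $\rk G\le2$, then $X$ is
Cohen--Macaulay wherever it satisfies $(S_2)$.
\end{Corollary}
\begin{proof}
Here $\Q$ is a simplex. A union of some but not all of its facets is contractible.
\end{proof}

We have seen that $(S_2)$ implies $\Mex=M$. Under this condition $X$ can be compared
with the toric variety $\overline{T}\subseteq X$, which has the affine chart
$\Spec\CC[M]$ at~$y$.

\begin{proposition}\label{torus}
If $\Mex=M$, then $\CC[S]\cong\CC[M]^{W_L}$. If, in addition, $\overline{T}$ is
Cohen--Macaulay at $y$, then $\CC[S]$ is Cohen--Macaulay and $X$ is Cohen--Macaulay
along~$Y$.
\end{proposition}
\begin{proof}
By \eqref{chain}, $S=C_L\cap M$. Hence the characters $\ch V_L(\mu)$, $\mu\in S$,
form a basis of $\CC[M]^{W_L}$. We now use a standard argument, cf.~\cite{Lor}. Write
$\mu\in S$ as $\mu_0+\sum m_\alpha\omega_\alpha$, where the $\omega_\alpha$ are the
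fundamental weights of $\Delta_L$ and $\mu_0\in\X\otimes\QQ$ is $W_L$-invariant. The
map $\mu\mapsto e^{\mu_0}\prod(\ch V_L(\omega_\alpha))^{m_\alpha}$ turns sums into
products. The image of $\mu$ is $\ch V_L(\mu)$ plus characters whose highest weights
are lower dominant weights of $V_L(\mu)$, and these weights lie in~$S$. This gives the
isomorphism.

If $\overline{T}$ is Cohen--Macaulay at $y$, then so is $\CC[M]$, and so is its ring
of invariants under the finite group $W_L$. By Lemma~\ref{Ishida}, $h^j_\mu=0$ for all
$j<c$ and all $\mu$. Theorem~\ref{depth} completes the proof.
\end{proof}

\section{The Gorenstein property}
\label{sec.Gor}

\begin{theorem}\label{Gor}
$X$ is Gorenstein along $Y$ iff it is Cohen--Macaulay along $Y$ and there is a weight
$\chi\in\X$ orthogonal to $\Delta_L$ such that, for all $F\in\F$ and $\mu\in\X$,
\[
\mu\in M_F\iff\chi-2\rho_L-\mu\notin M_F.
\]
\end{theorem}
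\begin{proof}
Let $Z$ be Cohen--Macaulay. We regard its dualizing module $\omega_Z$ as a module of
rational forms of top degree. Let $\theta$ and $\theta_T$ be invariant volume forms on
$L$ and~$T$.

If $\omega_Z$ is invertible, then it is a graded projective $R$-module. Hence it is
extended from $R_0=\CC[\Lambda]$, and is free. An invertible function on $L$ is a
scalar multiple of a character. So $Z$ is Gorenstein iff $\omega_Z$ is generated by
$\chi^{-1}\theta$ for some character $\chi$ of~$L$. Since $R$ and $\omega_Z$ satisfy
$(S_2)$, this can be tested in codimension one. By Lemma~\ref{facets}, it can be
tested on the charts~$Z_F$.

The curve $\Spec\CC[M_F/\Lambda_F]$ is the union of the one-dimensional group
$\Spec\CC[\X/\Lambda_F]$ and one more point. By Rosenlicht's description
\cite[Ch.~IV]{Ser}, a regular form $\eta$ on the group is a section of the dualizing
sheaf iff, for every regular function $f$ on the curve, the residues of $f\eta$ on the
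branches through this point add up to zero. For the product of the invariant form and
a character $\kappa\in\X/\Lambda_F$, the sum of residues is nonzero exactly when
$\kappa=0$. Hence the dualizing module of $\CC[M_F]$ is spanned by the forms
$e^\mu\theta_T$ with $-\mu\notin M_F$.

On the big cell of $L$ we have $\theta=f_{2\rho_L}\,du^-\wedge\theta_T\wedge du$, up
to a scalar. So $\chi^{-1}\theta$ generates the dualizing module of $Z_F$ iff
\[
2\rho_L-\chi+M_F=\{\mu\in\X\mid-\mu\notin M_F\}.
\]
This is the stated condition.
\end{proof}

\begin{Remark}
The semigroups $M_F$ and $\Mex$ are given by explicit finite sets of generators, and
there are finitely many possibilities for $\Q_\mu$. So the conditions of
Theorems~\ref{CM} and~\ref{Gor} are sentences of Presburger arithmetic, and can be
decided by an algorithm. The same holds for the value of the depth when \eqref{S2} is
satisfied. When \eqref{S2} fails, the formula of Theorem~\ref{depth} remains valid, but
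to evaluate it one has to know~$S$.
\end{Remark}

\section{Complete intersections and smoothness}
\label{sec.lci}

\begin{Definition}
Weights $\pi_1,\dots,\pi_q\in\Omega$, $q\ge0$, form a \emph{matrix frame} if the
following two conditions hold.
\begin{enumerate}
\item $L'=\SL_{n_1}\times\dots\times\SL_{n_q}$ is a direct product, $n_k\ge2$, and
$L'$ acts on $V_k=V_L(\pi_k)$ through an isomorphism of its $k$-th factor onto
$\SL(V_k)$.
\item Let $\pi_{kj}$ be the highest weight of $\bigwedge^jV_k$, and
$\delta_k=\pi_{kn_k}$. Let $A$ be the semigroup generated by $\Lambda$, by
$\delta_1,\dots,\delta_q$, and by the elements of $\Omega$ orthogonal to $\Delta_L$.
Then $\Omega\subseteq A+\sum_{k,j}\ZZ_+\pi_{kj}$.
\end{enumerate}
\end{Definition}

\begin{theorem}\label{lci}
\leavevmode
\begin{enumerate}
\item $X$ is l.c.i.\ along $Y$ iff there is a matrix frame such that $\CC[A]$ is
l.c.i. In this case
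\begin{equation}\label{det}
Z\cong\Bigl\{(a,x_1,\dots,x_q)\in\Spec\CC[A]\times\prod_k\Mat_{n_k}\Bigm|
\det x_k=\delta_k(a)\Bigr\}.
\end{equation}
\item $X$ is smooth along $Y$ iff there is a matrix frame such that $A/\Lambda$ is a
free commutative semigroup and $\delta_1,\dots,\delta_q$ represent distinct elements of
its basis.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{A matrix frame yields \eqref{det}.} Consider the subalgebra of $R$ generated by
$\CC[A]$ and the matrix elements of the $V_k$. By the description of polynomial
representations of $\GL(V_k)$, its semigroup of highest weights is
$A+\sum\ZZ_+\pi_{kj}$. So it equals $R$, by Proposition~\ref{slice}.

Let $Z^\sharp$ be the scheme on the right of \eqref{det}. It is flat over
$\Spec\CC[A]$, because $\det$ is flat. Hence $\CC[Z^\sharp]$ embeds in the coordinate
algebra of the preimage of the torus $\Spec\CC[\ZZ A]$. This preimage is a group, an
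extension of the torus by $\prod\SL(V_k)$, and $L$ maps onto it. Thus
$\CC[Z^\sharp]\to\CC[L]$ is injective with image $R$, which proves \eqref{det}.

The equations in \eqref{det} form a regular sequence, and $Z\to\Spec\CC[A]$ is
surjective. A local ring is a complete intersection iff its quotient by a regular
sequence is one \cite[2.3.4]{BH}. So, given a matrix frame, $Z$ is l.c.i.\ iff $\CC[A]$
is.

\emph{An l.c.i.\ slice has a matrix frame.} The highest weights of $\m/\m^2$ form
finitely many cosets of $\Lambda$. By Proposition~\ref{slice} they have representatives
$\pi_1,\dots,\pi_s\in\Omega$. Put $V_i=V_L(\pi_i)$. Then $Z_1$ is a closed subscheme of
$\EE=\bigoplus\End V_i$, with $y=0$ and $T_0Z_1=\EE$. So its ideal lies in the square of
the maximal ideal of~$0$. It follows that linearly independent quadratic forms in this
ideal are part of a minimal system of its generators at~$0$. If $Z_1$ is l.c.i., they
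form a regular sequence. Thus:
\begin{itemize}
\item[$(*)$] any $k$ linearly independent quadratic forms on $\EE$ vanishing on the
image of $L$ define a cone of codimension~$k$.
\end{itemize}

Let $n=\dim V_i\ge2$. The matrix entries of $\Sym^2x$ and $\bigwedge^2x$ form a basis of
the quadratic forms in $x\in\End V_i$. Suppose that $\Sym^2V_i$ is a sum of two nonzero
$L$-submodules. The off-diagonal blocks of $\Sym^2x$ then give at least
$n(n+1)-2\ge n^2$ independent forms vanishing on the image of~$L$. They involve $n^2$
variables and have a nonzero common zero, contrary to~$(*)$.

Suppose that $\bigwedge^2V_i$ is reducible. Then $n\ge4$, and in the same way we get at
least $n(n-1)-2$ forms. They vanish on the operators of rank $\le1$, which have
codimension $(n-1)^2<n(n-1)-2$. This also contradicts~$(*)$.

So $V_i\otimes V_i$ is a sum of two non-isomorphic simple modules. We conclude as in
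Larsen's alternative \cite{Katz}. We have
$\dim\End_L(V_i\otimes V_i^*)=\dim\End_L(V_i\otimes V_i)=2$, so the $L$-module
$\mathfrak{sl}(V_i)$ is simple. It therefore equals the image of the Lie algebra of $L'$.
Thus one simple factor of $L'$ maps isomorphically onto $\SL(V_i)$, and the others act
trivially.

Suppose that $V_i$ and $V_j$, $i\ne j$, belong to the same factor $\SL_n$. Then
$V_i\otimes V_j$ is reducible, and the off-diagonal blocks of $x_i\otimes x_j$ give at
least $2(n^2-1)$ independent bilinear forms vanishing on the image of~$L$. Their zero set
in $\End V_i\oplus\End V_j$ contains the image of $\SL_n$ and is stable under separate
rescalings of $x_i$ and~$x_j$. So its dimension is at least $n^2+1$, and its codimension
is at most $n^2-1$. This contradicts~$(*)$.

Every simple factor of $L'$ acts nontrivially on some $V_i$, since the matrix elements of
the $V_i$ generate $R$ over $\CC[\Lambda]$. After renumbering, $V_1,\dots,V_q$ correspond
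bijectively to the simple factors, and $\pi_{q+1},\dots,\pi_s$ are characters of~$L$. The
map $L'\to\prod_{k\le q}\SL(V_k)$ is an isogeny onto a simply connected group, hence an
isomorphism. Finally, $\pi_{q+1},\dots,\pi_s\in A$. So $R$ is generated by $\CC[A]$ and
the matrix elements of $V_1,\dots,V_q$, whence
$\Omega\subseteq S=A+\sum\ZZ_+\pi_{kj}$. This proves~(1).

\emph{Smoothness.} By (1) we may assume that a matrix frame exists. Then $Z_1$ is given
by \eqref{det} with $A/\Lambda$ in place of~$A$. Let $b$ be the number of indecomposable
elements of $A/\Lambda$, let $b_0\le b$ be the rank of $\ZZ A/\Lambda$, and let
$q_0\le q$ be the number of indecomposable elements represented by some~$\delta_k$. As
$\det x_k$ has no linear term,
\[
\dim T_yZ_1=\sum n_k^2+b-q_0,\qquad\dim Z_1=\sum n_k^2+b_0-q.
\]
These numbers agree iff $b=b_0$ and $q_0=q$, which is the condition in~(2).
\end{proof}

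\begin{Remark}
If $Y$ is closed, then $\Lambda=0$, and part (2) says that $Z$ is a product of matrix
algebras. This is \cite[Thm.~9]{Tim}; the possibility of treating smoothness along other
orbits is pointed out there. In part (1), $\CC[A]$ is l.c.i.\ iff $\CC[A/\Lambda]$ is a
complete intersection. The semigroups with this property are characterized by gluing, see
\cite{FMS} and, when $\ZZ A/\Lambda$ has torsion, \cite{MT}.
\end{Remark}

\begin{Corollary}
If $V$ is irreducible, then $X$ is smooth wherever it is l.c.i.
\end{Corollary}
\begin{proof}
Here $|\Gamma|$ is spanned by simple roots \cite[Lemma~4]{Tim}. They do not belong to
$\Pi_L$, and their negatives lie in $S\cap|\Gamma|=\Lambda$. So $\Omega\setminus\Lambda$
has $|\Pi|-|\Pi_L|-\dim\Gamma$ elements. By \eqref{det}, this number is the rank $b_0$ of
$\ZZ A/\Lambda$. The $q$ weights of a matrix frame are among these elements. Hence
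$A/\Lambda$ is generated by $\delta_1,\dots,\delta_q$ and at most $b_0-q$ other elements,
and these generators must be linearly independent.
\end{proof}

\section{Examples}
\label{examples}

\begin{Example}
Let $G=\SL_2\times(\CC^\times)^2$. Write weights as $(k,a,b)\in\ZZ^3$, with the simple
root $(2,0,0)$ and $\rho=(1,0,0)$. Let $\mathcal{N}\subset\ZZ_+$ be the semigroup
generated by $2$ and an odd number $r\ge3$, and put
\[
S=\{(k,a,b)\in\ZZ_+^3\mid a+b-k\in\mathcal{N}\}.
\]
By the Clebsch--Gordan formula, $R=\bigoplus_{\mu\in S}\CC[G]_{(\mu)}$ is an algebra. It
is finitely generated and graded by $a+b$. Let $X=\Proj R[z]$, where $\deg z=1$. This is
the compactification attached to $V=\bigoplus V(\mu)$, summed over the $\mu\in S$ of
degree $\le d$, for sufficiently divisible~$d$. For the vertex $\Gamma=\{0\}$ we have
$L=G$ and $Z=\Spec R$, and the orbit $Y$ is a point~$y$.

The polygon $\Q$ is a quadrangle. The semigroups $S_\Phi$ of its sides are given, in
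cyclic order, by
\[
k\ge0,\qquad a\ge0,\qquad a+b-k\in\mathcal{N},\qquad b\ge0.
\]
Their intersection is $S$, so $X$ satisfies $(S_2)$ at~$y$. In Theorem~\ref{CM}(2) only
those $\mu$ matter for which $\Q_\mu$ is a pair of opposite sides, and then
$h^2_\mu=\CC$. A weight cannot violate just the second and the fourth side, since $k\ge0$
and $a+b-k\ge0$ imply $a+b\ge0$. It violates just the first and the third side iff $k<0$,
$a,b\ge0$, and $a+b-k$ is a positive integer outside~$\mathcal{N}$.

Let $r=3$. The only such weight is $(-1,0,0)=-\rho$, which is singular. Hence $R$ is
Cohen--Macaulay, and so is the whole variety $X=\Proj R[z]$. But $h^2_{-\rho}\ne0$, so the
three-dimensional algebra $\CC[S]$ is not Cohen--Macaulay. By Proposition~\ref{torus},
\emph{$X$ is Cohen--Macaulay while $\overline{T}$ is not}. In particular, the word
``nonsingular'' cannot be removed from Theorem~\ref{CM}.

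Let $r\ge5$. Now the nonsingular weight $(-3,0,0)$ occurs too. By Theorem~\ref{depth}, the
five-dimensional variety $X$ has depth $4$ at~$y$.
\end{Example}

\begin{Example}
Over an algebraically closed field of characteristic $p>0$, let $x^{[p]}$ be obtained from
a matrix $x$ by raising its entries to the power~$p$. Consider the algebraic semigroup with
zero
\[
Z=\{(x,x',t)\in\Mat_2\times\Mat_2\times\mathbb{A}^1\mid tx'=x^{[p]}\}.
\]
It is defined by four equations in $\mathbb{A}^9$. Its open subset $t\ne0$ is smooth and
irreducible of dimension~$5$, and the complement has dimension~$4$. So $Z$ is a reduced and
irreducible complete intersection, with unit group $\GL_2\times\GL_1$. Its cotangent space
at $0$ has two nontrivial composition factors under $\SL_2\times\SL_2$, whereas for
\eqref{det} there is only one. Thus Theorem~\ref{lci}(1) does not extend to
characteristic~$p$.
\end{Example}

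\end{document}
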